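# Screening like-charges in Coulomb systems of arbitrary dimension: Exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a line, two like-charges screened by $N$ counterions attract at large distance unless they are integer multiples of the ionic charge. This result of Téllez and Trizac rests on the solvability of the one-dimensional Coulomb gas. We consider two charged walls with a periodic cross-section, in any dimension and at any coupling, and prove three results. First, the one-dimensional force is an upper bound on the true force at every separation. Second, the long-range attraction between non-integer charges keeps its one-dimensional value, whereas the repulsion between integer charges turns into attraction above a threshold coupling. The threshold does not depend on $N$, and is exactly $\Gamma=2$ in two dimensions. Third, in three dimensions, for large plates of fixed surface charge at separations proportional to their area, the whole force curve converges to the one-dimensional one, given by a theta series.

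## I. Introduction

The attraction between like-charged macromolecules is a correlation effect that Poisson–Boltzmann theory cannot describe. In three dimensions it is studied mainly by simulations and strong-coupling expansions [1–3], so solvable models are valuable. The one-dimensional Coulomb gas of Lenard and Prager [4] was applied to the problem in Ref. [5]. Téllez and Trizac [6] then computed the force between two charges screened by any number of counterions. In reduced units it tends to $-\theta^2$ at large distance, where $\theta$ is the distance from either charge to the nearest integer. Equal charges therefore attract for odd $N$ and repel for even $N$.

Later work added permeable charges, dielectric jumps and dynamics, always on a line [7,8]. On a two-dimensional cylinder, Šamaj and Trizac [9] had found the parity effect at the free-fermion coupling $\Gamma=2$. Exact calculations at $\Gamma=4$ and $6$, with up to about ten ions, also show attraction for even $N$ [9,10], and Šamaj [10] placed its onset between $\Gamma=2$ and $4$. We are not aware of exact results on this force that cover arbitrary $N$ and arbitrary coupling beyond one dimension. We obtain such results here by combining the solution of Ref. [6] with a convexity property of Coulomb interactions.

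Section II defines the model and bounds the force at all distances. Section III gives its large-distance behavior and the threshold for integer charges. Section IV treats the large $N$ limit in three dimensions, with the more technical steps deferred to two appendices.

## II. Screening of two charged walls by counterions only

Two walls lie at $x=0$ and $x=L$ in dimension $D\ge2$. The transverse coordinate $y$ runs over a flat torus of dimension $D-1$. Between the walls are $N$ point counterions of charge $e$. The walls carry uniformly spread charges $-eQ_1$ and $-eQ_2$, with $Q_1,Q_2>0$ and $Q_1+Q_2=N$. There are no image charges. We write $\theta\in[0,\tfrac12]$ for the distance from $Q_1$ to the nearest integer.

Energies are measured in units of $k_BT$. The unit of length is chosen so that the transverse average of the pair energy is $-|x|$, as in Ref. [6]. The periodic Coulomb interaction is then

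$$
v(x,y)=-|x|+w(|x|,y),\qquad w(x,y)=\sum_{k\ne0}\frac{e^{-|k|x}}{|k|}\cos(k\cdot y),\tag{1}
$$

where $k$ runs over the reciprocal lattice. This splitting is standard for quasi-one-dimensional systems [11]. Let $\kappa$ be the smallest $|k|$. For a torus of given shape, $1/\kappa$ measures the coupling. Denoting physical lengths by a tilde, the two main examples are:

- In $D=2$, with circumference $W$ and pair energy $-\Gamma\ln\tilde r$, one has $x=\pi\Gamma\tilde x/W$ and $\kappa=2/\Gamma$.
- In $D=3$, with a square cell of side $W$ and pair energy $\ell_B/\tilde r$, one has $x=2\pi\ell_B\tilde x/W^2$ and $\kappa=W/\ell_B$.

Order the ions along $x$, set $x_0=0$ and $x_{N+1}=L$, and define the gaps $g_j=x_{j+1}-x_j$. In gap $j$, the transversely averaged reduced field $E(x)$ equals $E_j=Q_1-j$. The total energy, walls included, is

$$
U=\sum_{j=0}^N E_j^2g_j+V,\qquad V=\sum_{i<l}w(x_l-x_i,\,y_l-y_i).\tag{2}
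$$

Let $\langle\cdot\rangle_y$ be the uniform average over all transverse coordinates. Up to a constant factor, the canonical partition function is

$$
Z(L)=\int_{g_j\ge0,\ \sum g_j=L}e^{-\sum_jE_j^2g_j}\,H(g)\,dg,\qquad H=\langle e^{-V}\rangle_y .\tag{3}
$$

The total force on a wall is $P=d\ln Z/dL$, and $P<0$ means attraction. Setting $H=1$ gives the model of Ref. [6], whose partition function and force we call $Z^{1D}$ and $P^{1D}$.

### A. Attraction at finite distance

#### 1. An intuitive picture

Cut the system at one gap. The averaged charges of the two parts interact as on a line. Their transverse inhomogeneities interact through $w$, and this energy vanishes on average over relative transverse shifts. The Boltzmann weight favors the shifts that make it negative, and more can be gained when the gap is narrow. The transverse motion should therefore only add attraction. We now prove this.

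#### 2. Convexity of the transverse weight

For $x>0$, the function $w$ is harmonic and has zero transverse mean. Moreover, $1-\partial_xw=\sum_ke^{-|k|x}\cos(k\cdot y)$ is the periodic Poisson kernel, which is positive with mean one. Hence

$$
\partial_xw\le1,\qquad\langle|\partial_xw|\rangle_y\le2.\tag{4}
$$

The series (1) gives $|w|\le C\kappa^{-1}e^{-\kappa x}$ for $\kappa x\ge1$, where $C$ depends only on the shape of the torus. Together with (4), this implies

$$
w(x,y)\ge-C\kappa^{-1}e^{-\kappa x}\quad\text{for all }x>0.\tag{5}
$$

At fixed $N$ and $\kappa$, Eqs. (4) and (5) show that $H$ and its first derivatives are bounded. This justifies the differentiations below.

Write $H_n$ for the transverse weight of a group of $n$ consecutive ions, with $H_0=H_1=1$. Shift all ions to the right of gap $j$ by a common transverse vector. The internal energies of the two groups are unchanged, while their mutual energy $u$ averages to zero over the shift. Jensen's inequality and the expansion $e^{-u}=1-u+O(u^2)$ at large $g_j$ give

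$$
0\le H-H_jH_{N-j}\le C_*e^{-2\kappa g_j},\tag{6}
$$

where $C_*$ may depend on $N$ and $\kappa$, but not on the gaps. Iterating the lower bound gives $H\ge1$.

The central fact is that **$\ln H$ is a jointly convex function of the gaps, and is nonincreasing in each of them.**

To prove it, take positive gaps and arbitrary real numbers $c_1,\dots,c_N$. Displace ion $i$ by $c_i\xi$, where $\xi\in\mathbb R^D$ is small enough to preserve the order. Every term of $V$ is harmonic in $\xi$, so

$$
\Delta_\xi\ln\langle e^{-V}\rangle_y=\langle|\nabla_\xi V|^2\rangle_V-|\langle\nabla_\xi V\rangle_V|^2\ge0,\tag{7}
$$

where $\langle\cdot\rangle_V$ is the normalized transverse average with weight $e^{-V}$. The uniform measure on the torus is translation invariant, so $\langle e^{-V}\rangle_y$ does not depend on the transverse components of $\xi$. The left side of (7) is thus the second derivative of $\ln H$ along $x_i\mapsto x_i+c_it$. This proves convexity. A convex function that is bounded on a half-line cannot increase, which proves monotonicity.

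The argument is a many-body analogue of Hardy's convexity theorem for means of analytic functions [12]. Averaging over collective displacements has also been used to bound overcrowding in Coulomb gases [13].

Since $H$ is itself convex, $-\partial_jH\le H(g_j-1)-H(g_j)$ for $g_j>1$, where $\partial_j=\partial/\partial g_j$. With (6) and the boundedness of the derivatives, we obtain

$$
0\le-\partial_jH\le C_*e^{-2\kappa g_j}.\tag{8}
$$

#### 3. Comparison with the one-dimensional force

Let $\nu$ be the law under which the gaps are independent exponential variables with rates $r_j=E_j^2+1$. This is the one-dimensional isobaric ensemble at unit pressure. By (3), the ratio $Z(L)/Z^{1D}(L)$ is the mean of $H$ under $\nu$, conditioned on $\sum g_j=L$.

Efron's theorem [14] states that if $X_0,\dots,X_N$ are independent with log-concave densities, and $\Phi$ is nondecreasing in each argument, then the mean of $\Phi(X)$ conditioned on $\sum X_j=L$ is nondecreasing in $L$. Taking $\Phi=-H$ shows that $Z/Z^{1D}$ is nonincreasing. Therefore

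$$
\boxed{P(L)\le P^{1D}(L)}\tag{9}
$$

**for every separation, dimension, coupling and pair of wall charges.** The explicit formulas of Ref. [6] are thus upper bounds on the true force.

For half-integer charges the bound can be simplified. The function $e^{L/4}Z^{1D}(L)$ is the convolution of the functions $e^{-(E_j^2-1/4)g}$, two of which are constant. It is therefore proportional to the mean of $(L-S)_+$, where $z_+=\max(z,0)$ and $S$ is a sum of independent exponentials. Their rates are $n(n+1)$, for $1\le n\le\lfloor Q_1\rfloor$ and for $1\le n\le\lfloor Q_2\rfloor$. The mean of $S$ is

$$
L_0^{1D}=\frac{\lfloor Q_1\rfloor}{\lfloor Q_1\rfloor+1}+\frac{\lfloor Q_2\rfloor}{\lfloor Q_2\rfloor+1}<2.
$$

The mean of $(L-S)_+$ is at least $L-L_0^{1D}$, and its derivative is at most one. Thus

$$
P(L)\le-\frac14+\frac1{L-L_0^{1D}}\qquad(L>L_0^{1D}).\tag{10}
$$

The right side is the large-distance approximation of Ref. [6]. In particular, two equal walls with an odd number of counterions attract for all $L\ge6$, in every dimension and at every coupling.

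### B. Dilation of a slab

We next derive two inequalities needed in Sec. IV. Take an interval $I\subset[0,L]$ of length $\ell$, containing $n_I$ ions. Stretch it to length $\ell+t>0$, keeping the rest of the system rigid. Gap $j$ changes by $t\gamma_j$, where $\gamma_j\ge0$ is the fraction of $I$ that it covers. Denoting canonical averages by $\langle\cdot\rangle$,

$$
\frac{Z(L+t)}{Z(L)}=\Big\langle(1+t/\ell)^{n_I}\,e^{-t\sum\gamma_jE_j^2}\,\frac{H(g+t\gamma)}{H(g)}\Big\rangle .\tag{11}
$$

Differentiation at $t=0$ gives

$$
P=\frac{\langle n_I\rangle}{\ell}-\frac1\ell\int_I\langle E(x)^2\rangle\,dx+\Big\langle\sum_j\gamma_j\partial_j\ln H\Big\rangle .\tag{12}
$$

Applying Jensen's inequality to (11), and using the convexity of $\ln H$, we find

$$
\ln Z(L+t)-\ln Z(L)\ge tP(L)+\langle n_I\rangle\big[\ln(1+t/\ell)-t/\ell\big].\tag{13}
$$

The last term of (12) is nonpositive, and $I$ is arbitrary. The ion density per unit length is $-\bar E'$, where $\bar E(x)=\langle E(x)\rangle$. Hence, almost everywhere,

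$$
-\bar E'(x)\ge P+\bar E(x)^2.\tag{14}
$$

As a by-product, when $P>0$ integration of (14) gives

$$
L\sqrt P\le\arctan(Q_1/\sqrt P)+\arctan(Q_2/\sqrt P).
$$

Equality here is the Poisson–Boltzmann equation of state [6]. The mean-field force is therefore also an upper bound, in line with the simulations of Ref. [1].

## III. Asymptotic behavior of the force

### A. The three types of wall charge

In this section $N$ and $\kappa$ are fixed, and $L\to\infty$. Choose $m$ with $E_m^2=\theta^2$, and set $a_j=E_j^2-\theta^2$ and $Y=e^{\theta^2L}Z$. Eliminate $g_m=L-S$ from (3), where now $S=\sum_{j\ne m}g_j$. Then

$$
Y'(L)=\int_{S=L}e^{-\sum a_jg_j}\,H\big|_{g_m=0}\,dg+\int_{S<L}e^{-\sum a_jg_j}\,\partial_mH\,dg.\tag{15}
$$

**Generic charges, $0<\theta<1/2$.** Here $a_j\ge1-2\theta$ for $j\ne m$. By (8), both terms of (15) are $O(e^{-cL})$ for any $0<c<\min(1-2\theta,2\kappa)$. Since $H\ge1$, the function $Y$ stays bounded away from zero. Therefore

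$$
P=-\theta^2+O(e^{-cL}).\tag{16}
$$

**Half-integer charges, $\theta=1/2$.** Two rates vanish, say $a_m=a_{m+1}=0$, and the others are at least 2. Fix the other gaps, whose sum we call $S'$, and write $H(s,s')$ for $H$ as a function of $(g_m,g_{m+1})$. These two gaps contribute the factor $F(L-S')$ to $Y$, where

$$
F(t)=\int_0^{t/2}\big[H(s,t-s)+H(t-s,s)\big]\,ds .
$$

We have $F(0)=0$. By (8), $F'(t)=H(\infty,\infty)+O((1+t)e^{-\kappa t})$, uniformly in the other gaps. Integrating over those gaps gives $Y'=\alpha+O(e^{-cL})$ with $\alpha>0$, for any $0<c<\min(2,\kappa)$. Hence $Y=\alpha(L-L_0)+O(e^{-cL})$ for some constant $L_0$, and

$$
P=-\frac14+\frac1{L-L_0}+O(e^{-cL}).\tag{17}
$$

The "misfit" ion of Ref. [6] thus plays the same role in all dimensions. Equation (10) shows that $L_0\le L_0^{1D}$.

**Integer charges, $\theta=0$.** In this case the transverse motion can reverse the sign of the force. We show that

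$$
\boxed{\lim_{L\to\infty}\frac{e^L}{L}\,P(L)=A(Q_1)A(Q_2)\,(1-J)}\tag{18}
$$

with positive amplitudes $A$ and a two-body integral

$$
J=\int_0^\infty e^{g}\,[h(g)-1]\,dg,\qquad h(g)=\langle e^{-w(g,y)}\rangle_y .\tag{19}
$$

At large $g$, $h-1\sim\langle w^2\rangle_y/2$, which is asymptotic to a positive multiple of $e^{-2\kappa g}$. So $J$ is finite exactly when $2\kappa>1$. Otherwise the limit (18) is $-\infty$. The amplitudes are $A(Q)=z_1(Q)/z_0(Q)$, where

$$
z_s(Q)=\int_{g_j\ge0} H_{Q-s}\prod_{j=0}^{Q-s-1}e^{-[(Q-j)^2-s^2]g_j}\,dg_j\tag{20}
$$

and an empty integral equals one.

To derive (18), note that $m=Q_1$, $a_{m\pm1}=1$, and $a_j\ge4$ for $|j-m|\ge2$. Dominated convergence and (6) give $Z(\infty)=z_0(Q_1)z_0(Q_2)$. In (15), set $g_{m-1}=uT$ and $g_{m+1}=(1-u)T$, where $T=L-g_m-\sum_{|j-m|\ge2}g_j$. Multiplying by $e^L=\prod_je^{g_j}$ gives

$$
\frac{e^LZ'}{L}=\int\!\prod_{|j-m|\ge2}\!e^{-(a_j-1)g_j}dg_j\int_0^1\!du\left[\frac{T_+}{L}H\Big|_{g_m=0}+\int_0^\infty\!dg_m\,e^{g_m}\frac{T_+}{L}\,\partial_mH\right].\tag{21}
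$$

As $L\to\infty$, we have $T_+/L\to1$ and $H\to H_{Q_1-1}\,h(g_m)\,H_{Q_2-1}$. The derivative $\partial_mH$ converges as well, because these functions are convex and differentiable in $g_m$.

The first term of (21) converges by dominated convergence. So does the second when $2\kappa>1$, by (8). The limit is then $z_1(Q_1)z_1(Q_2)$ times

$$
h(0)+\int_0^\infty e^gh'(g)\,dg=1-J .
$$

When $2\kappa\le1$, Fatou's lemma applied to $-\partial_mH\ge0$ shows that the second term tends to $-\infty$. This proves (18).

For $H=1$ one finds $J=0$ and $A(Q)=2Q/(Q+1)$, which reproduces the repulsion of Ref. [6]. Equation (21) also explains why only two bodies enter $J$. In the dominant configurations each wall has released one ion, and the released pair lies far from both double layers.

### B. Threshold of attraction for integer charges

Fix the shape of the torus and let $\lambda=1/\kappa$. Then $w(x,y)=\lambda\hat w(\kappa x,\kappa y)$, with $\hat w$ independent of $\lambda$, and

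$$
J(\lambda)=\lambda\int_0^\infty e^{\lambda s}\Big[\big\langle e^{-\lambda\hat w(s,\cdot)}\big\rangle_y-1\Big]ds .\tag{22}
$$

The bracket is strictly convex in $\lambda$. It vanishes at $\lambda=0$ together with its derivative, because $\hat w$ has zero mean. Hence $J$ is strictly increasing on $(0,2)$. By dominated convergence it is continuous there and tends to zero as $\lambda\to0$. By monotone convergence it diverges as $\lambda\to2$.

There is consequently a unique $\lambda_c\in(0,2)$ with $J(\lambda_c)=1$. **Distant walls with integer charges repel for $\lambda<\lambda_c$ and attract for $\lambda>\lambda_c$. The threshold is independent of $Q_1$, $Q_2$ and $N$.** For the square cell in three dimensions, attraction sets in at $\ell_B=\lambda_cW$.

In two dimensions, $\lambda=\Gamma/2$ and $\hat w(s,\phi)=-2\ln|1-e^{-s+i\phi}|$. Parseval's formula gives $\langle e^{-\lambda\hat w}\rangle_y=\sum_{n\ge0}\binom{\lambda}{n}^2e^{-2ns}$, so that

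$$
J=\sum_{n\ge1}\binom{\lambda}{n}^2\frac{\lambda}{2n-\lambda}\qquad(0<\lambda<2).\tag{23}
$$

At $\lambda=1$ only the term $n=1$ survives, and it equals one. Therefore

$$
\boxed{\Gamma_c=2.}\tag{24}
$$

At the threshold itself, the free-fermion solution [9,10] gives

$$
Z\propto\prod_{n=1}^{Q_1}\big(1-e^{-(2n-1)L}\big)\prod_{n=1}^{Q_2}\big(1-e^{-(2n-1)L}\big),
$$

which increases with $L$. On a cylinder, integer charges thus attract at large distance if and only if $\Gamma>2$. This statement concerns $L\to\infty$ at any fixed $N$. It makes no claim about the opposite order of limits.

## IV. The large $N$ limit in three dimensions

We now show that the bound (9) becomes an equality for large plates. Take $D=3$, fix the shape of the torus, and let

$$
Q_1,Q_2\to\infty,\qquad Q_1-\lfloor Q_1\rfloor\ \text{fixed},\qquad N\le C_0\kappa^2,\tag{25}
$$

where $C_0$ is an arbitrary constant. For a square cell, $N/\kappa^2=N\ell_B^2/W^2$. Condition (25) thus covers growing plates at any fixed surface charge, however strong the coupling. A fixed $L$ corresponds to a physical separation $d=LW^2/(2\pi\ell_B)$.

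The result is that, for every $L>0$,

$$
\boxed{P(L)\to P_\infty(L)=\frac{d}{dL}\ln\left[L^{-3/2}\sum_{n\ge1}n\,\frac{\sin2\pi n\theta}{\sin2\pi\theta}\,e^{-\pi^2n^2/L}\right].}\tag{26}
$$

At $\theta=0$ and $1/2$, the ratio of sines is understood as a limit.

This law does not depend on the coupling. At large $L$ it tends to $-\theta^2$. At small $L$ it equals $\pi^2/L^2-3/(2L)$ up to exponentially small terms. The first of these two terms is the mean-field pressure $\pi k_BT/(2\ell_Bd^2)$ in reduced units. Equation (26) therefore describes the full crossover from mean-field repulsion to the parity effect.

### A. The limiting law

Under $\nu$, the length $L=\sum g_j$ has density $p_N(L)=e^{-L}Z^{1D}(L)\prod_jr_j$. By the product formula for the sine, its Laplace transform satisfies

$$
\prod_{j=0}^N\frac{r_j}{r_j+s}\ \to\ \frac{\cosh2\pi-\cos2\pi\theta}{\cosh(2\pi\sqrt{1+s})-\cos2\pi\theta}.\tag{27}
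$$

This is equivalent to the $N\to\infty$ isobaric equation of state of Ref. [6]. On the imaginary axis, the modulus of the product is bounded by that of three fixed factors. Hence $p_N$ and $p_N'$ converge uniformly to $p_\infty$ and $p_\infty'$. The limit $p_\infty$ is the density of a convergent sum of independent exponentials, so it is positive for $L>0$.

The inversion is of a classical type [15]. Expand

$$
\frac1{\cosh u-\cos\phi}=2\sum_{n\ge1}\frac{\sin n\phi}{\sin\phi}\,e^{-nu},
$$

and use that $e^{-2\pi n\sqrt s}$ is the Laplace transform of $\sqrt\pi\,n\,L^{-3/2}e^{-\pi^2n^2/L}$. It follows that $e^Lp_\infty$ is proportional to the bracket in (26). Thus $P^{1D}\to P_\infty$, uniformly on compact subsets of $(0,\infty)$.

### B. Convergence of the three-dimensional force

The weight $H$ is not close to one, since each double layer has an extensive correlation energy. What must be shown is that this energy contributes only a factor independent of $L$. In the appendices we construct constants $M$ and $M'$, one for each wall, such that

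$$
\frac{\nu(H\,\mathbf 1_{L\ge a})}{MM'}-\nu(L\ge a)\to0\qquad\text{for every }a>0.\tag{28}
$$

Here $\nu(F)$ denotes the mean of $F$ under $\nu$.

Set $R_N=Z/(MM'Z^{1D})$. Equation (28) gives $\int_a^{a'}(R_N-1)\,p_N\,dL\to0$ whenever $0<a<a'$. By (9), $R_N$ is nonincreasing. Using intervals just to the left and just to the right of $L$, we conclude that $R_N(L)\to1$ for every $L>0$.

It remains to pass to the derivative. Let $b=\sqrt{(-P)_+}$. Wherever $\bar E>b$, Eq. (14) gives $(\bar E-b)'\le-(\bar E-b)^2$. Since $\bar E$ is nonincreasing, this implies $\bar E(x)\le b+1/x$. In the same way, $-\bar E(x)\le b+1/(L-x)$. For the middle third $I$ of the system, we therefore have $\langle n_I\rangle\le2b+6/L$.

Now apply (13) with $t=-\tau$, where $0<\tau\le L/6$:

$$
P(L)\ge\frac1\tau\ln\frac{Z(L)}{Z(L-\tau)}-\frac{9\tau}{L^2}\Big(2b+\frac6L\Big).\tag{29}
$$

The first term converges to the average of $P_\infty$ over $[L-\tau,L]$. Since $P=-b^2$ whenever $b>0$, Eq. (29) shows that $b$ stays bounded. Letting $N\to\infty$ and then $\tau\to0$ gives $\liminf P(L)\ge P_\infty(L)$. Equation (9) gives $\limsup P(L)\le P_\infty(L)$, and (26) follows.

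## V. Conclusion

After integration over the transverse coordinates, a counterion system in any dimension is the one-dimensional model with an extra, purely attractive, many-body interaction. As a result, the force computed in Ref. [6] bounds the true force at all distances. It also gives the exact long-range attraction of non-integer charges, and the full limiting force between large three-dimensional plates. The one feature that fails at finite $N$ is the repulsion between integer charges, which is lost above a threshold fixed by a two-body integral.

The proofs require point ions of a single species, uniform walls and periodic transverse boundaries. Salt, hard cores and image charges are not covered. For $D\ge3$ we have characterized $\lambda_c$ without evaluating it, and have not determined the sign of the force exactly at threshold.

## Appendix A: One wall, binding of the outermost ions

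Both appendices assume (25), and $C$ depends only on $C_0$ and the shape of the torus. We use two tools.

The first is Harris's inequality for product measures [16]. If $F\ge0$ is nonincreasing and $G\ge0$ is nondecreasing in every gap, then

$$
\nu(FG)\le\nu(F)\,\nu(G).\tag{A1}
$$

In particular, under the probability law proportional to $F\nu$, the mean of $g_j$ is at most $1/r_j$.

The second is a stability bound of Onsager's type [17] for the transverse energy $V_n$ of $n\le N$ ions. The kernel $w(|x|+\epsilon,y)$ is positive definite, term by term in (1). Also, $w(x,y)\ge w(x+\epsilon,y)-\epsilon$ by (4). Hence $V_n\ge-nw(\epsilon,0)/2-\epsilon n^2/2$. Summing over the two-dimensional reciprocal lattice gives $w(\epsilon,0)\le C/(\kappa^2\epsilon)$. The choice $\epsilon=1/(\kappa\sqrt n)$ yields

$$
V_n\ge-Cn^{3/2}/\kappa\ge-Cn.\tag{A2}
$$

Write $Q=Q_1$. Let $M_n=\nu(H_n)$, where $H_n$ refers to the first $n$ ions, and let $M=M_{\lfloor Q\rfloor}$. By (6), $H_n\ge H_{n-1}$, so $M_n$ is nondecreasing in $n$. We prove that

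$$
M_n\le M\exp\big[C(1+|n-Q|)^{3/2}\big]\qquad(0\le n\le N),\tag{A3}
$$

$$
M_n/M\to1\qquad\text{if }n-Q\text{ stays bounded}.\tag{A4}
$$

The same statements hold for the quantities $M'_n$ and $M'$ of the right wall.

**Removing one ion.** Consider $n\ge Q/2$ ions in the half-space $x>0$, with energy $U_n=\sum_{j<n}r_jg_j+V_n$. Let $B$ be a set of configurations whose indicator is a nonincreasing function of the gaps. Define

$$
\zeta_n(B)=\frac1{n!}\int_Be^{-U_n}=\frac{\nu(H_n\mathbf 1_B)}{\prod_{j<n}r_j},
$$

with normalized transverse measure, and write $\zeta_n$ when there is no restriction. Let $\mu$ be the Gibbs measure conditioned on $B$. By (A1), $\mu(g_j)\le1/r_j$.

Tag one ion, with abscissa $x_*$, and let $U_{n-1}$ be the energy of the others. The function $q(x)=Q/(1+Qx)^2$ is a probability density on $x>0$, so

$$
(n-1)!\,\zeta_{n-1}\ge\int_Be^{-U_{n-1}}q(x_*)=n!\,\zeta_n(B)\,\mu\big(e^{U_n-U_{n-1}}q(x_*)\big).
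$$

By Jensen's inequality,

$$
\ln\frac{\zeta_n(B)}{\zeta_{n-1}}\le-\ln n+\mu(U_{n-1}-U_n)-\mu(\ln q(x_*)).\tag{A5}
$$

The rank $i$ of the tagged ion is uniform on $\{1,\dots,n\}$. Averaged over $i$, its removal changes the transverse energy by $-2V_n/n$, which is at most $C$ by (A2). It changes the rate of each gap $j\ge i$ by $r_{j-1}-r_j=2E_j+1$. If $i=n$, it instead deletes the positive term $r_{n-1}g_{n-1}$. Thus

$$
\mu(U_{n-1}-U_n)\le C+\Sigma,\qquad\Sigma=\sum_{j=1}^{n-1}(2E_j+1)_+\,\mu(g_j).
$$

Next, $\mu(x_i)\le\sum_{j<i}1/r_j\le C/[1+(Q-i)_+]$. Concavity of the logarithm gives

$$
-\mu(\ln q(x_*))\le-\ln Q+\frac2n\sum_{i=1}^n\ln\Big(1+\frac{CQ}{1+(Q-i)_+}\Big)\le-\ln Q+C\sqrt{1+|n-Q|}.
$$

In the last step, the terms with $i\le Q$ sum to $O(Q)$ by Stirling's formula. There are at most $(n-Q)_++1$ other terms, each $O(\ln Q)$, and $n\ge2\sqrt{Q(n-Q)_+}$.

Inserting these bounds in (A5), and absorbing the factor $r_{n-1}$, we obtain

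$$
\frac{\nu(H_n\mathbf 1_B)}{M_{n-1}}\le\exp\Big[\Sigma-2\ln Q+C\sqrt{1+|n-Q|}\Big].\tag{A6}
$$

**Proof of (A3).** Without restriction on the configurations,

$$
\Sigma\le\sum_j\frac{(2E_j+1)_+}{E_j^2+1}\le2\ln Q+C.
$$

Multiplying the resulting bounds on $M_n/M_{n-1}$ gives (A3) for $n>Q$. For $n\le Q$, we have $M_n\le M$.

**Proof of (A4).** Let $|n-Q|\le n_0$, and fix an integer $T>2n_0+2$. Take for $B$ the event that the last $T$ gaps $g_{n-T},\dots,g_{n-1}$ are all at most $\kappa^{-1/2}$. Then

$$
\Sigma\le2\ln(Q/T)+C+CT^2\kappa^{-1/2}.
$$

For large $N$, Eq. (A6) gives $\nu(H_n\mathbf 1_B)\le C'T^{-2}M_{n-1}$, where $C'$ depends on $n_0$ but not on $T$.

Outside $B$, one of these gaps, say $g_j$, exceeds $\kappa^{-1/2}$. By (5), the transverse energy of all pairs involving an ion beyond that gap is at least

$$
-C\kappa^{-1}\big(T^2+NTe^{-\sqrt\kappa}\big),
$$

which tends to zero. Hence $H_n\le(1+o(1))H_j\le(1+o(1))H_{n-1}$, uniformly outside $B$. Adding the two contributions,

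$$
1\le M_n/M_{n-1}\le1+C'T^{-2}+o(1).
$$

Letting $N\to\infty$ and then $T\to\infty$ gives $M_n/M_{n-1}\to1$, and (A4) follows.

## Appendix B: Two walls, proof of Eq. (28)

Fix $a>0$. Split the event $L\ge a$ into the events

$$
\Omega_n=\{x_n\le a/2<x_{n+1},\ L\ge a\},\qquad0\le n\le N.
$$

Let $H^{(n)}=H_nH_{N-n}$ be the product of the weights of the first $n$ and the last $N-n$ ions. Let $\mu_n=H^{(n)}\nu/(M_nM'_{N-n})$, which is a probability law.

**Decoupling at the plane $x=a/2$.** Set $K=\max\{E(a/4),-E(3a/4)\}$. Since $E(x)$ is nonincreasing, at most $2K$ ions lie between $a/4$ and $3a/4$, and $|n-Q_1|\le K$ on $\Omega_n$. By (5), the transverse energy across the plane is at least $-C\kappa^{-1}(K^2+N^2e^{-\kappa a/4})$. Together with (6), this gives

$$
H^{(n)}\le H\le H^{(n)}e^{\epsilon_N(1+K^2)}\quad\text{on }\Omega_n,\qquad\epsilon_N\to0.\tag{B1}
$$

**Large fields are negligible.** Let $t\ge1$. If $L\ge a$ and $K\ge t$, the gaps with $|E_j|\ge t$ have total length at least $a/4$. The indicator of this last event is nondecreasing in the gaps. Equation (A1) and the exponential Markov inequality therefore give

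$$
\mu_n(K\ge t,\ L\ge a)\le e^{-at^2/8}\prod_{|E_j|\ge t}\Big(1-\frac{t^2}{2r_j}\Big)^{-1}\le e^{-at^2/8+Ct}.\tag{B2}
$$

The same bound holds under $\nu$. By (A3), (B1) and (B2), the configurations with $t\le K<t+1$ contribute at most

$$
(2t+3)\exp\big[Ct^{3/2}+5\epsilon_Nt^2-at^2/8\big]
$$

to $\nu(H\mathbf 1_{L\ge a})/(MM')$. This is summable over $t$, uniformly for large $N$.

For bounded $K$, Eqs. (B1) and (A4) show that $H/H^{(n)}$ and $M_nM'_{N-n}/(MM')$ both tend to one. In view of (B2), Eq. (28) is reduced to

$$
\mu_n(\Omega_n)-\nu(\Omega_n)\to0\qquad\text{at fixed }n-Q_1.\tag{B3}
$$

**The central gaps are one-dimensional.** Fix an integer $T>2|n-Q_1|$. By (6), $H^{(n)}\ge H_{n-T}H_{N-n-T}$. By (A4), the ratio of the $\nu$-means of these two functions tends to one. Hence $\mu_n$ is at vanishing total variation distance from the probability law proportional to $H_{n-T}H_{N-n-T}\,\nu$.

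Under the latter law, the gaps $g_{n-T},\dots,g_{n+T}$ are independent exponentials with the same rates as under $\nu$. Under both that law and $\nu$, the remaining gaps have total mean length at most $C/T$, by (A1). Letting $N\to\infty$ and then $T\to\infty$, we find that $(x_n,x_{n+1},L)$ has the same limit law under $\mu_n$ as under $\nu$.

Each component of this limit is a convergent sum of independent exponentials, so it has no atoms. The boundary of $\Omega_n$ therefore has limiting probability zero. This proves (B3), and with it (28).
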